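\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Computational Complexity of Sampling Non-Smooth and Non-Log-Concave Posteriors in Proportional Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gibbs posteriors for regression with a loss that need be neither smooth nor convex. Existing sampling guarantees for such posteriors rest on a Gaussian approximation and need the sample size $n$ to exceed a high power of the dimension $d$. We show that $n\ge Cd$ suffices. Up to exponentially small mass, the posterior is then the image of a standard Gaussian under an $O(n^{-1/2})$-Lipschitz map, and so satisfies log-Sobolev and isoperimetric inequalities with no dependence on $d$. The proof uses a new deterministic criterion for sums of ridge functions, which allows unbounded curvature of both signs. We deduce that the Metropolis-adjusted Langevin algorithm (MALA) mixes from a warm start in $\widetilde O(d^{1/3}+d/n^{1/3})$ steps, and in polynomially many steps from a rough pilot estimate. For Bayesian median regression we prove a matching lower bound for every step size. In that model MALA attains its Gaussian rate $d^{1/3}$ exactly when $n\gtrsim d^2$, up to logarithms.
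\end{abstract}

\section{Introduction}

A Gibbs posterior replaces the negative log-likelihood by an empirical loss. Many useful losses have kinks, and robust losses with bounded tails are also non-convex. The posterior potential then has a separate set of kinks for each observation, with curvature $+\infty$ at some and $-\infty$ at others. Whether Markov chain Monte Carlo can explore such a landscape in high dimension is a basic question in Bayesian computation.

The theory is well developed when the potential is smooth and convex. For condition number $\kappa$, MALA needs $\widetilde\Theta(\kappa\sqrt d)$ steps from a warm start \cite{Chewi,Wu}. It needs only $d^{1/3}$ steps on regular product measures \cite{RR}, and faster samplers have recently been found \cite{CCLZ}. Smooth non-convex models can be treated through local convexity of the empirical risk \cite{MBM,NW}; see \cite{WCC} for constrained models. Spectral gap bounds for non-smooth targets \cite{LT} take convexity or isoperimetry as an assumption.

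When the loss is both non-smooth and non-convex, the available route is large sample theory. Belloni and Chernozhukov \cite{BC} used asymptotic normality to bound the mixing time of the Metropolis random walk. Tang and Yang \cite{TY} proved a $d^{1/3}$ bound for MALA when the potential and its gradient are uniformly close to those of a Gaussian. Their bound is exponential in the error of this approximation, and for quantile regression it requires $n\gtrsim d^5$ at best. Their experiments on median regression suggest that the true threshold is $n\asymp d^2$. This leaves two questions.
\begin{quote}
How many observations make a non-smooth, non-log-concave posterior easy to sample? What is the mixing time of MALA as a function of both $n$ and $d$?
\end{quote}

\noindent{\bf Our contributions.} We answer both questions for linear regression with any loss whose derivative has bounded variation.

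First, we give a deterministic criterion under which a non-log-concave measure is a Lipschitz image of a Gaussian (Theorem~\ref{t1}). It asks for convexity only after smoothing at one fixed scale. At finer scales $r$, the averaged absolute curvature may grow like $1/r$. General perturbation theorems are exponential in the oscillation \cite{HS} or in the squared Lipschitz constant \cite{BP} of the perturbation. Our criterion involves neither quantity.

Second, we verify the criterion for Gibbs posteriors as soon as $n\ge Cd$ (Theorem~\ref{t2}). This sample size is optimal up to the constant. To our knowledge, no isoperimetric inequality or polynomial mixing bound was known for non-smooth, non-convex losses in this regime.

Third, we prove that MALA mixes in
\[
\widetilde O\big(d^{1/3}+d/n^{1/3}\big)
\]
steps throughout this range (Theorem~\ref{t3}), and that the bound is attained by median regression (Theorem~\ref{t4}). This lowers the sample size for the $d^{1/3}$ rate from $d^5$ to $d^2$ and shows that $d^2$ is necessary, as the experiments in \cite{TY} suggested. At $n\asymp d$ the rate is $d^{2/3}$. That exponent appears in scaling limits for product Laplace targets \cite{CDJR}; see also \cite{VK}.

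Several tools come from earlier work. We use stochastic localization \cite{Eldan} and the heat-flow transport map \cite{KM,MS}. Deducing functional inequalities from Hessian bounds on renormalized potentials goes back to \cite{BB}, and propagating covariance bounds along a localization appears in \cite{AKV}. The new step is to obtain these Hessian bounds for rough potentials, through a self-improving estimate on one-dimensional marginals. Our comparison of MALA with a reversible diffusion builds on \cite{Chewi}.

\smallskip
\noindent{\bf Organization.} Section~\ref{s2} sets up the problem. Section~\ref{s3} states the criterion, and Section~\ref{s4} applies it to Gibbs posteriors. Section~\ref{s5} gives the mixing bounds, and Section~\ref{s6} outlines the arguments. Complete proofs are in the appendix.

\smallskip
\noindent{\bf Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $B(x,r)$ for a ball. On $\R$, $\gamma_r$ is the $N(0,r^2)$ density and $k_r(s)=e^{-|s|/r}/(2r)$, so that $\gamma_r\le1.4k_r$. For a function $V$ on $\R^d$, $V*\gamma_r$ is its convolution with $N(0,r^2I)$. The total variation of a signed measure $\nu$ is $|\nu|$. Constants $c,C$, and those hidden in $\lesssim$, do not depend on $(n,d)$. Throughout,
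\[
a=\sqrt{d/n},\qquad \ell=\log(n/d).
\]

\section{Background and Problem Setup}\label{s2}

\subsection{Bayesian pseudo-posterior}
We observe $n$ independent copies of $(X,Y)$, where $Y=\ip X{\theta^*}+e$ and $e$ is independent of $X\in\R^d$. Given a loss $\rho$ and a prior proportional to $e^{-U_0}$ on $\Theta\subset\R^d$, the Gibbs posterior is
\[
\pi_n(\theta)\propto e^{-U(\theta)}\mathbf 1_\Theta(\theta),\qquad U(\theta)=U_0(\theta)+\sum_{i=1}^n\rho\big(Y_i-\ip{X_i}\theta\big).
\]
Any learning rate is absorbed into $\rho$, and $e^{-\rho}$ need not be related to the law of $e$.

\subsection{Metropolis-adjusted Langevin algorithm}
From the state $\theta$, MALA with step size $h/n$ proposes
\[
\theta'\sim Q(\theta,\cdot)=N\big(\theta-(h/n)\nabla U(\theta),\,(2h/n)I\big).
\]
It accepts with probability $\min\{1,\pi_n(\theta')Q(\theta',\theta)/(\pi_n(\theta)Q(\theta,\theta'))\}$. At kinks we use the right derivative of $\rho$. We consider the lazy chain, which holds with probability $1/2$. In the variable $x=\sqrt n(\theta-\theta^*)$, this is MALA with step size $h$.

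\subsection{Problem setup}
An initial law $\mu_0$ is $M$-warm if $\mu_0\le M\pi_n$. Let $\tau_{\rm mix}(\varepsilon,M)$ be the least number of steps after which the chain is within $\varepsilon$ of $\pi_n$ in total variation, from every $M$-warm start. We want its order in $(n,d)$.

\section{Isoperimetry via Multiscale Curvature Bounds}\label{s3}

Let $\mu\propto e^{-V}$ be a probability measure on $\R^d$, where
\[
V=V_0+V_1,\qquad V_1(x)=\sum_{i=1}^n g_i(\ip{u_i}x).
\]
The $u_i$ are unit vectors, and each $g_i$ is Lipschitz with $g_i''$ a finite signed measure. The \emph{absolute curvature at scale $r$} is the matrix
\[
\A_r(x)=\sum_{i=1}^n\big(|g_i''|*k_r\big)(\ip{u_i}x)\,u_iu_i^T .
\]
Fix a sufficiently small absolute constant $c_0$.

\smallskip
\noindent{\bf Condition A.} {\it For some $0<\alpha\le L$ and $0<b\le c_0\sqrt\alpha$, with $r_0=c_0\sqrt\alpha/L$:
\begin{enumerate}
\item $\nabla V_0$ is $L$-Lipschitz;
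\item $\|\A_r(x)\|\le L+b/r$ for all $x$ and $r>0$;
\item $\nabla^2V_0(x')+\nabla^2(V_1*\gamma_{r_0})(x)\succeq\alpha I$ for all $x$ and almost all $x'\in B(x,\sqrt{d/\alpha})$.
\end{enumerate}}

A single kink whose slope jumps by $b$ contributes about $b/r$ to $\A_r$. Condition A.2 therefore allows many small kinks to meet at a point, provided their directions are spread out. It places no restriction on their signs.

\begin{theorem}[\bf Lipschitz transport]\label{t1}
Under Condition A, $\mu$ is the image of $N(0,I_d)$ under a $2/\sqrt\alpha$-Lipschitz map. Moreover, $\E_\mu\A_r\preceq CL\,I$ for all $r\le r_0$, with $C$ absolute.
\end{theorem}

In particular $\mu$ inherits the Poincar\'e, log-Sobolev, concentration and isoperimetric inequalities of $N(0,4\alpha^{-1}I)$.

\section{Geometry of Gibbs Posteriors}\label{s4}

\noindent{\bf Condition B.} {\it The following hold with $(n,d)$-independent constants.
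\begin{enumerate}
\item (Loss) $\rho$ is Lipschitz and $\rho''$ is a finite signed measure.
\item (Noise) $e$ has a bounded Lipschitz density $f_e$. The function $m(s)=\E[\rho(e-s)-\rho(e)]$ satisfies $m(s)\ge c\min(s^2,1)$.
\item (Design) $\|\ip Xv\|_{\psi_2}\le C$ for unit $v$, $\Sigma=\E XX^T\succeq cI$, and $c\sqrt d\le|X|\le C\sqrt d$.
\item (Prior) $U_0\in C^2(\R^d)$, $|\nabla U_0(\theta^*)|\le Cd$ and $\|\nabla^2U_0\|\le Cd$. Either $B(\theta^*,c)\subset\Theta\subset B(\theta^*,C)$, or $\Theta=\R^d$ and both $\rho$ and $U_0$ are convex.
\end{enumerate}}

Condition B.2 is an identifiability assumption and does not make the population risk convex. Gaussian designs are covered when $d\ge C\log n$, by conditioning each $X_i$ on $|X_i|/\sqrt d\in[1/2,2]$. This changes the law of the data by at most $2ne^{-cd}$.

\begin{theorem}[\bf Isoperimetry in proportional dimension]\label{t2}
Assume Condition B. There are constants $C,c,\delta_0>0$ such that, if $n\ge Cd$, the following holds with probability at least $1-C(d/n)^d$. There is a probability measure $\mu$ such that
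\begin{enumerate}
\item $\mu$ is the image of $N(0,I_d)$ under a $C/\sqrt n$-Lipschitz map;
\item $\mu$ and $\pi_n$ are proportional on $B(\theta^*,\delta_0)$, and both give mass at least $1-e^{-cn}$ to $B(\theta^*,\delta_0/2)$.
\end{enumerate}
\end{theorem}

Some exceptional mass must be allowed, because the risk may have distant local minima. The sample size cannot be reduced below $d$, because the empirical risk is then constant in some direction.

\section{Mixing Time of MALA}\label{s5}

\begin{theorem}[\bf Upper bound]\label{t3}
On the event of Theorem~\ref{t2} the following holds. Let $M\ge1$ and $\varepsilon\in(0,1/2)$ satisfy $\Lambda:=\log(nM/\varepsilon)\le cn$, and set
\[
h=\Lambda^{-C_0}\min\{d^{-1/3},\,n^{1/3}/d\}
\]
for a sufficiently large absolute constant $C_0$. Then
\[
\tau_{\rm mix}(\varepsilon,M)\le C\Lambda^{C_0+1}\big(d^{1/3}+d/n^{1/3}\big).
\]
\end{theorem}

Since $M$ may be exponential in $n$, a rough initial estimate is enough for polynomial time.

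\begin{corollary}[\bf Cold start]\label{c1}
There is a constant $c_1>0$ such that the following holds on the same event, for $\varepsilon\ge e^{-c_1n}$. If $|\widetilde\theta-\theta^*|\le c_1$, then MALA started uniformly on $B(\widetilde\theta,a)$, with a step size as in Theorem~\ref{t3}, is within $\varepsilon$ of $\pi_n$ after $n^{O(1)}$ steps.
\end{corollary}

\subsection{Robust regression with a non-convex loss}
Take $\rho(s)=\min(|s|,\tau)$. Suppose that $f_e$ is symmetric and unimodal, with $f_e(0)>f_e(\tau)$. Then $m$ is non-decreasing in $|s|$ and $m''(0)=2f_e(0)-2f_e(\tau)>0$, so Condition B.2 holds. The least absolute deviation estimator is the solution of a linear program. It lies within $Ca\ell^{3/2}$ of $\theta^*$, by \eqref{growth} applied to $|\cdot|$, and can serve as $\widetilde\theta$. This non-smooth, non-log-concave posterior can therefore be sampled in polynomial time from the data alone once $n\ge Cd$.

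\subsection{Bayesian quantile regression}
The check loss satisfies Condition B.2 when the relevant quantile of $e$ is zero and $f_e(0)>0$. For the median, Theorem~\ref{t3} is sharp.

\begin{theorem}[\bf Lower bound]\label{t4}
Let $X\sim N(0,I_d)$, $f_e(s)=e^{-|s|}/2$ and $\rho(s)=|s|$, with a flat prior on $\R^d$. Let $n\ge Cd$. For every deterministic $h>0$, with probability at least $0.9$,
\[
\tau_{\rm mix}(1/4,2)\ge c\,\Big(\frac{d^{1/3}}{\log n}+\frac d{n^{1/3}}\Big).
\]
\end{theorem}

For $C\log n\le d\le n/C$, the optimally tuned mixing time in this model is thus $d^{1/3}+d/n^{1/3}$, up to powers of $\log n$.

\section{Proof Sketch of Theorems \ref{t1} and \ref{t3}}\label{s6}

Multiply $\mu$ by a Gaussian factor of precision $t$ and arbitrary centre. The Hessian of $-\log(\mu*\gamma_{1/\sqrt t})$ equals $\E\nabla^2V-\Cov(\nabla V)$ under this localized measure. We cannot compare the localized measure with a Gaussian as a whole. However, $\E\nabla^2V_1$ depends only on its one-dimensional marginals, and these are nearly Gaussian if $\Cov(\nabla V)\ll t$. Conversely, stochastic localization bounds $\Cov(\nabla V)$ by the Hessians at finer scales. The two estimates close into an induction from $t=\infty$ down to $t=r_0^{-2}$, where Condition A.3 gives convexity. The heat flow then carries the conclusion back to $\mu$.

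The term $d/n^{1/3}$ has a simple heuristic explanation. A proposal moves each residual by about $a\sqrt h$, so it crosses about $na\sqrt h$ kinks. Each crossing adds an error of order $a\sqrt h$ to the log-acceptance ratio. The total variance is $na^3h^{3/2}$, which has order one at $h=n^{1/3}/d$.

\section{Conclusion and Discussion}

For regression losses with kinks of either sign, fast sampling needs only $n\gtrsim d$. The Gaussian rate for MALA can need $n\gtrsim d^2$.

Our statistical results are limited to linear models with independent noise and a well-conditioned design. Theorem~\ref{t1} has no such restriction, and it would be natural to apply it to censored regression and classification. The lower bound concerns MALA on median regression, so smoother losses or other algorithms may do better. We have not optimized the logarithmic factors or the exponent in Corollary~\ref{c1}. Discontinuous losses are not covered.

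\newpage
\appendix
\begin{center}{\bf\Large Appendix}\end{center}

\section{Proof of Theorem \ref{t1} (Lipschitz transport)}

Replacing $V$ by $V*\gamma_\tau$ preserves Condition A, by averaging over translations. It changes $V$ by $o(1)$ uniformly as $\tau\to0$. By tightness and Arzel\`a--Ascoli, being a Lipschitz image of a Gaussian passes to this limit. We may therefore assume that $V$ is smooth with bounded second derivatives.

Put $t_0=r_0^{-2}$ and $\beta(t)=L+b\sqrt t$. Then $\beta(t_0)\le2L$, and
\begin{equation}\label{small}
\beta(t)/t\le 2c_0^2\alpha/L\le2c_0^2\qquad(t\ge t_0).
\end{equation}

\paragraph{Step 1: localized measures.}
For $t\ge t_0$ and $y\in\R^d$, let $\mu_{t,y}\propto\exp(-V(x)-t|x|^2/2+\ip yx)$. Let $X$ have this law, write $\E_t$ for its expectation, and set
\[
\bar x=\E_tX,\qquad A_t=\Cov(X),\qquad C_t=\Cov(\nabla V(X)).
\]
Integration by parts gives
\begin{equation}\label{H}
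H_t:=tI-t^2A_t=\E_t\nabla^2V-C_t,\qquad \Cov(\nabla V(X),X)=H_t/t .
\end{equation}
The matrix $H_t$ is the Hessian of $-\log(\mu*\gamma_{1/\sqrt t})$ at $y/t$. Define
\[
F(x)=LI+\sum_i|g_i''(\ip{u_i}x)|u_iu_i^T,\qquad D_t=\E_tF+C_t,
\]
\[
\eta(t)=\sup_y\|D_t\|,\qquad \kappa(t)=\int_t^\infty\frac{\eta(s)}{s^2}\,ds .
\]
Then $-D_t\preceq H_t\preceq D_t$.

The function $\eta$ is bounded on $[t_0,\infty)$, by a constant that may depend on $V$. To see this, let $x_0$ minimize $V_0(x)+t|x|^2/2-\ip yx$. Integration by parts gives
\[
(t-L)\E_t|X-x_0|^2\le d+\sup|\nabla V_1|\;\E_t|X-x_0| .
\]
This bounds $C_t$ uniformly, and $F$ is bounded. Hence $\kappa$ is continuous and $\kappa(t)=O(1/t)$.

\paragraph{Step 2: covariances from finer scales.}
We claim that
\begin{equation}\label{cov}
C_t\preceq\kappa(t)D_t,\qquad A_t\preceq t^{-1}e^{\kappa(t)}I .
\end{equation}
Draw $X\sim\mu_{t,y}$ and observe $y_s=y+(s-t)X+B_{s-t}$ for $s\ge t$, with $B$ an independent Brownian motion. The conditional law of $X$ at time $s$ is $\mu_{s,y_s}$. For $\phi$ of linear growth, $\E_s\phi$ is a martingale converging to $\phi(X)$, and $d\,\E_s\phi=\Cov_s(\phi,X)\,dW_s$ for a Brownian motion $W$ \cite{Eldan}. By \eqref{H} and It\^o's isometry,
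\[
C_t=\int_t^\infty s^{-2}\,\E H_s^2\,ds,\qquad \frac d{ds}\E A_s=-\E A_s^2 .
\]
Write $H_s=D_s^{1/2}KD_s^{1/2}$ with $\|K\|\le1$. Then $H_s^2=D_s^{1/2}KD_sKD_s^{1/2}\preceq\eta(s)D_s$. The law of total variance gives $\E D_s\preceq D_t$. This proves the first claim.

For the second, \eqref{H} gives $A_s^2\preceq(1/s+\eta(s)/s^2)A_s$. Gr\"onwall's inequality yields $A_t\preceq(T/t)e^{\kappa(t)}\E A_T$ for $T>t$. Finally, $TA_T\to I$ uniformly as $T\to\infty$.

\paragraph{Step 3: one-dimensional marginals.}
Suppose $\kappa(t)\le1/2$. Put $r=t^{-1/2}$ and $\delta=(\|C_t\|/t)^{1/2}$. We claim that for each unit vector $u$, the density $p_u$ of $\ip u{X-\bar x}$ satisfies
\begin{equation}\label{marg}
|p_u-\gamma_r|\le C\delta\,k_r .
\end{equation}
Let $Z=\sqrt t\ip u{X-\bar x}$ have density $p$, and let $\gamma=\gamma_1$ have distribution function $\Phi$. The score of a marginal is the conditional expectation of the joint score, which has mean zero. Hence
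\[
p'(z)=-(z+\zeta(z))p(z),\qquad \zeta(Z)=t^{-1/2}\,\E_t[\partial_uV-\E_t\partial_uV\mid Z],
\]
and $\E\zeta(Z)^2\le\delta^2$. Thus $(p/\gamma)'=-\zeta p/\gamma$. Integrating against $\Phi(z)-\mathbf 1_{z>s}$ gives Stein's identity
\[
p(s)-\gamma(s)=\E[\zeta(Z)J_s(Z)],\qquad J_s(z)=\frac{\gamma(s)}{\gamma(z)}\big(\mathbf 1_{z>s}-\Phi(z)\big).
\]
Mills' ratio shows that $|J_s|\le1$, and that $|J_s(z)|\le e^{-3s^2/8}$ for $|z|\le|s|/2$.

By \eqref{cov}, every exponential tilt of $\mu_{t,y}$ has covariance at most $2/t$. So $\E e^{\lambda Z}\le e^{\lambda^2}$ and $\mathbb P(|Z|>|s|/2)\le2e^{-s^2/16}$. Cauchy--Schwarz now gives
\[
|p(s)-\gamma(s)|\le\delta\big(e^{-3s^2/8}+\sqrt2\,e^{-s^2/32}\big)\le C\delta e^{-|s|},
\]
which is \eqref{marg}.

\paragraph{Step 4: closing the induction.}
Suppose that $\kappa(t)\le8\beta(t)/t$ for some $t\ge t_0$, so that $\kappa(t)\le16c_0^2$. Fix $y$ and put $f=\|\E_tF\|$. By \eqref{cov}, $C_t\preceq2\kappa(t)\E_tF$, so $\delta^2\le2\kappa(t)f/t$. Apply \eqref{marg} in each direction $u_i$ and use Condition A.2:
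\[
f\le L+(1.4+C\delta)\|\A_r(\bar x)\|\le2.4\beta(t)+Cc_0^2\sqrt{\beta(t)f}.
\]
For small $c_0$ this forces $f\le3\beta(t)$. Therefore
\begin{equation}\label{boot}
\|C_t\|\le6\kappa(t)\beta(t),\qquad\eta(t)\le3.5\beta(t).
\end{equation}
The strict inequality $\kappa(t)<8\beta(t)/t$ holds for large $t$, because $b>0$. If it failed somewhere on $[t_0,\infty)$, there would be a largest $t_1$ with equality. Then \eqref{boot} would hold for all $t\ge t_1$, giving
\[
\kappa(t_1)\le3.5\big(L/t_1+2b/\sqrt{t_1}\big)\le7\beta(t_1)/t_1,
\]
a contradiction. So \eqref{marg} and \eqref{boot} hold for every $t\ge t_0$.

\paragraph{Step 5: convexity and transport.}
At $t=t_0$, \eqref{small} and \eqref{boot} give $\|C_t\|\le Cc_0^2\alpha$ and $\delta L\le Cc_0^2\alpha$. By \eqref{marg},
\[
\|\E_t\nabla^2V_1-\nabla^2(V_1*\gamma_{r_0})(\bar x)\|\le C\delta\|\A_{r_0}(\bar x)\|\le Cc_0^2\alpha .
\]
By \eqref{cov} and Markov's inequality, $|X-\bar x|^2\le d/\alpha$ except with probability $2\alpha/t_0$. On the exceptional event, the matrix in Condition A.3 is still at least $-4LI$. Hence $H_{t_0}\succeq(1-Cc_0^2)\alpha I\succeq(\alpha/2)I$ for all $y$.

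Thus $\mu*\gamma_{r_0}$ is $\alpha/2$-strongly log-concave. By Caffarelli's contraction theorem \cite{Caf}, it is a $\sqrt{2/\alpha}$-Lipschitz image of $N(0,I)$. The densities $\mu_s=\mu*\gamma_{\sqrt s}$ solve the continuity equation with velocity $-\frac12\nabla\log\mu_s$. This field has Lipschitz constant at most $\eta(1/s)/2$. Its backward flow from $s=r_0^2$ to $s=0$ maps $\mu*\gamma_{r_0}$ to $\mu$, with Lipschitz constant at most $e^{\kappa(t_0)/2}\le\sqrt2$. This proves the first assertion.

Finally, $\mu$ is a mixture of the measures $\mu_{t_0,y}$. For these, $p_u\le Ck_{r_0}$ by \eqref{marg}. Since $k_r*k_{r_0}\le4k_{2r_0}$ for $r\le r_0$, we get $\E_{t_0}\A_r\preceq C\A_{2r_0}(\bar x)\preceq CLI$. This argument also applies to the matrices $\A_r$ of the unsmoothed potential. They are bounded and continuous in $x$, so the bound survives the limit $\tau\to0$. \qed

\section{Proof of Theorem \ref{t2} (Gibbs posteriors)}

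Let $P$ and $P_n$ be the population and empirical laws of $(X,|X|,e)\in\R^{d+2}$, and put $\omega=d\ell/n$.

\begin{lemma}\label{vc}
With probability at least $1-C(d/n)^d$, for every unit $v$, every $j\in\{1,2\}$ and every intersection $S$ of at most three half-spaces,
\[
\big|(P_n-P)\big(\mathbf 1_S\ip Xv^j\big)\big|\lesssim\ell\big(\sqrt{P(S)\omega}+\omega\big).
\]
\end{lemma}

\begin{proof}
Intersections of at most four half-spaces have VC dimension $O(d)$. The relative deviation inequalities \cite[Theorem 5.1]{BBL} give
\[
|P_n(S')-P(S')|\lesssim\sqrt{P(S')\omega}+\omega
\]
for all such sets $S'$, with the stated probability.

Choose $K\asymp\ell$ so that $\E[\ip Xv^2\mathbf 1\{\ip Xv^2>K\}]\le\omega$ for all unit $v$. Then, for each $v$, at most $Cd\ell$ observations have $\ip{X_i}v^2>K$. For a fixed set of $k$ rows, the squared operator norm of the design is at most $C(k+d+t)$ with probability $1-2e^{-t}$ \cite[Section 4.6]{Ver}. A union bound over sets of size $Cd\ell$ shows that these observations contribute at most $Cd\ell^2/n=C\ell\omega$.

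It remains to treat $\ip Xv$ truncated at $\pm\sqrt K$. Write its positive and negative parts as integrals of indicators of half-spaces, and apply the deviation inequality.
\end{proof}

We work on this event, in the variable $x=\sqrt n(\theta-\theta^*)$. Put
\[
\sigma_i=|X_i|/\sqrt n\asymp a,\qquad u_i=X_i/|X_i|,\qquad g_i(z)=\rho(e_i-\sigma_iz).
\]
The function $m''(s)=\int f_e(s+k)\rho''(dk)$ is bounded and Lipschitz. Condition B.2 gives $m'(0)=0$ and $m''(0)\ge c$. Set $H=m''(0)\Sigma$, and write $\sigma=|X|/\sqrt n$.

\paragraph{Absolute curvature.}
For unit $v$,
\[
v^T\A_r(x)v=P_n\big[\ip Xv^2\,(|\rho''|*k_{\sigma r})(e-\ip Xx/\sqrt n)\big].
\]
We have $k_{\sigma r}\le Ck_w$ with $w=Car$. The kernel $k_w$ is the mixture of the uniform densities on $[-\lambda w,\lambda w]$, where $\lambda$ has density $\lambda e^{-\lambda}$.

Consider a slab $S=\{|e-k-\ip Xx/\sqrt n|\le\lambda w\}$. Since $e$ is independent of $X$ and has a bounded density, $P(S)+P(\mathbf 1_S\ip Xv^2)\lesssim\lambda w$. Lemma~\ref{vc} gives $P_n(\mathbf 1_S\ip Xv^2)\lesssim\lambda w+\ell^2\omega$. Integrating over $\lambda$ and $|\rho''|(dk)$ yields
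\begin{equation}\label{abs}
\|\A_r(x)\|\le L_1+b/r,\qquad b=Ca\ell^3,
\end{equation}
for all $x$ and $r$. We take the constant $L_1$ to be at least $\|H\|$.

\paragraph{Signed curvature.}
The same formula gives $v^T\nabla^2(V_1*\gamma_r)(x)v$, with $\rho''*\gamma_{\sigma r}$ in place of $|\rho''|*k_{\sigma r}$. Write
\[
\gamma_{\sigma r}(s)=\frac1r\int_0^{C/a}\!\!\int_0^\infty\mathbf 1\{\sigma<1/w\}\,\mathbf 1\{|s|\le\lambda\sigma r\}\,\lambda\gamma_1(\lambda)\,d\lambda\,dw .
\]
Each set that appears is an intersection of three half-spaces and has probability $O(\lambda ar)$. By Lemma~\ref{vc}, the deviation from the mean is $O(\sqrt{b/r}+b/r)$. The mean is $\E[\ip Xv^2(m''*\gamma_{\sigma r})(\ip Xx/\sqrt n)]$. Therefore
\begin{equation}\label{signed}
\|\nabla^2(V_1*\gamma_r)(x)-H\|\lesssim\sqrt{b/r}+b/r+ar+|x|/\sqrt n .
\end{equation}

\paragraph{Gradients.}
Use $\rho'(s)=\rho'(-\infty)+\int\mathbf 1\{s\ge k\}\rho''(dk)$, and let $\overline V(x)=n\E\,m(\ip Xx/\sqrt n)$. Lemma~\ref{vc} with $j=1$ gives
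\begin{equation}\label{grad}
\sup_x|\nabla V_1(x)-\nabla\overline V(x)|\lesssim\sqrt d\,\ell^{3/2}.
\end{equation}
For two points $x,x'$, the corresponding indicators disagree on two sets. Each is an intersection of two half-spaces and has probability $O(|x-x'|/\sqrt n)$. Also $\|\nabla^2\overline V(x)-H\|\lesssim|x|/\sqrt n$. Hence
\begin{equation}\label{incr}
\begin{split}
|\nabla V_1(x')-\nabla V_1(x)-H(x'-x)|\lesssim{}&\ell^2\Big(\sqrt{d|x'-x|/\sqrt n}+a\sqrt d\Big)\\
&+\frac{|x|+|x'|}{\sqrt n}\,|x'-x| .
\end{split}
\end{equation}
The Paley--Zygmund inequality and Condition B.2 give $c\min(|x|^2,n)\le\overline V(x)\le C|x|^2$. Integrating \eqref{grad},
\begin{equation}\label{growth}
c\min(|x|^2,n)-C\sqrt d\,\ell^{3/2}|x|\le V_1(x)-V_1(0)\le C|x|^2+C\sqrt d\,\ell^{3/2}|x| .
\end{equation}

\paragraph{The measure $\mu$.}
Let $R_0=\delta_0\sqrt n$, and define $\mu\propto e^{-V}$ with $V=V_0+V_1$ and
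\[
V_0(x)=U_0(\theta^*+x/\sqrt n)+5L_1(|x|-R_0)_+^2 .
\]
The prior term has Hessian $O(a^2)$ and gradient $O(a\sqrt d)$ at the origin. The penalty is convex, has Hessian at most $10L_1I$, and has Hessian at least $5L_1I$ outside $B(0,2R_0)$.

Take $L=11L_1$ and $\alpha=\lambda_{\min}(H)/2$, which fixes $r_0$. Choose $\delta_0$ small and then $n/d$ large. Conditions A.1 and A.2 hold, and $b\le c_0\sqrt\alpha$. For $|x|\le3R_0$, Condition A.3 follows from \eqref{signed}. For $|x|>3R_0$ we have $|x'|\ge2R_0$, and the penalty dominates, since $\|\nabla^2(V_1*\gamma_{r_0})\|\le2.8L_1$ by \eqref{abs}. Theorem~\ref{t1} now gives assertion 1.

By \eqref{growth}, $V(x)-V(0)\ge c|x|^2-C\sqrt d\,\ell^{3/2}|x|$ everywhere. The upper bound in \eqref{growth} shows that $\int_{B(0,\sqrt d)}e^{V(0)-V}\ge e^{-Cd\ell^{3/2}}$. Consequently
\begin{equation}\label{tail}
\mu(|x|>R)\le e^{-cR^2}\qquad\text{for }R^2\ge Cd\ell^3 .
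\end{equation}
If $\Theta$ is bounded, the posterior potential obeys the same lower bound on $\Theta$. In the convex case it obeys that bound for $|x|\le\sqrt n$, and by convexity it exceeds $c\sqrt n|x|$ beyond. In both cases the posterior mass outside $B(0,R_0/2)$ is at most $e^{-cn}$. The two potentials agree on $B(0,R_0)$, which proves assertion 2. \qed

\section{Proof of Theorem \ref{t3} (MALA upper bound)}

We first analyse MALA for the measure $\mu\propto e^{-V}$ just constructed. Put $q=\Lambda^2$ and $r=q^2\sqrt h$. Call an event \emph{negligible} if its probability is at most $n^Ce^{-cq}$. Since $\Lambda\ge\log n$ and $n$ is large, this is less than $e^{-K\Lambda}$ for any fixed $K$.

Our step size satisfies $h^3d\le\Lambda^{-C_0}$ and $h^{3/2}da\le\Lambda^{-C_0}$. We distinguish two cases.
\begin{itemize}
\item[I.] $n\le d^{3/2}$ or $\Lambda\ge d^{1/4}$. Then $h^2d\le\Lambda^{4-C_0}$, and we set $H=0$.
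\item[II.] Otherwise. Then $hda^2\le\Lambda^{-C_0}$ and $q\le\sqrt d$, and we keep $H=m''(0)\Sigma$.
\end{itemize}
Let $f(x)=V(x)-x^THx/2$. Factors $\Lambda^C$ below have absolute exponents and are absorbed by taking $C_0$ large.

\paragraph{Step 1: gradient increments.}
We find a set $G_0$ with $\mu$-negligible complement, and sets $N(x)\supset B(x,r)$, such that
\begin{equation}\label{good}
h|\nabla f(x')-\nabla f(x)|^2\le q^{-2}\qquad(x\in G_0,\ x'\in N(x)).
\end{equation}

In Case I, let $N(x)$ consist of the $x'$ with $|x'-x|\le r\sqrt d$ and $\max_i|\ip{u_i}{x'-x}|\le r$. For such $x'$, the increment $\Delta_i$ of $g_i'$ satisfies $|\Delta_i|\le Cr(|g_i''|*k_r)(\ip{u_i}x)$. Put $T(x)=\tr\A_r(x)$. By Cauchy--Schwarz,
\[
\Big|\sum_i\Delta_iu_i\Big|^2\le\sum_i|\Delta_i|\cdot\Big\|\sum_i|\Delta_i|u_iu_i^T\Big\|\lesssim r(r+b)\,T(x).
\]
Since $|k_r'|=k_r/r$, the same inequality gives $|\nabla T|^2\lesssim T(r+b)/r^3$. So $\sqrt T$ is Lipschitz. Theorem~\ref{t1} gives $\E_\mu T\lesssim d$ and Gaussian concentration, so $T\lesssim d+q(r+b)/r^3$ off a negligible set. Including the contribution of $V_0$, the left side of \eqref{good} is at most
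\[
C\big(q^4h^2d+q^2h^{3/2}db+q^{-3}\big)\le q^{-2}.
\]

In Case II, let $G_0=B(0,R)$ with $R=C\sqrt d\,\ell^{3/2}$, and let $N(x)=B(x,r\sqrt d)$. The complement of $G_0$ is negligible by \eqref{tail}, and $2R\le R_0$. By \eqref{incr}, the left side of \eqref{good} is at most $\Lambda^C(h^{3/2}da+hda^2)\le q^{-2}$. By \eqref{grad}, also $|\nabla V|+|\nabla f|\lesssim R$ on $G_0$.

\paragraph{Step 2: an interpolation of the proposal.}
Let $\widetilde H=H-hH^2/2$. Define $\Gamma$, a function of $H$, by $e^{-h\Gamma\widetilde H}=I-hH$, with $\Gamma=I$ when $H=0$. Then $I\preceq\Gamma\preceq2I$. Starting from $X_0\sim\mu$, consider on $[0,h]$ the two equations
\begin{align}
dX_s&=-\Gamma(\widetilde HX_s+w)\,ds+\sqrt{2\Gamma}\,dB_s,\qquad w=(I-hH/2)\nabla f(X_0),\label{frozen}\\
dX_s&=-\Gamma(\widetilde HX_s+\nabla f(X_s))\,ds+\sqrt{2\Gamma}\,dB_s .\label{ref}
\end{align}
Solving the linear equation \eqref{frozen} gives $X_h=X_0-h\nabla V(X_0)+\sqrt{2h}\,\xi$ with $\xi\sim N(0,I)$. This is exactly the MALA proposal. Equation \eqref{ref} has a measurable drift of linear growth, and hence a unique weak solution. It is reversible for $\exp(-V(x)+h|Hx|^2/4)$, as one sees by smoothing $f$.

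We claim that under \eqref{frozen}, off a negligible event,
\begin{equation}\label{two}
\sup_{s\le h}h|\nabla f(X_s)-w|^2\le4q^{-2},\qquad h\big||HX_h|^2-|HX_0|^2\big|\le0.04 .
\end{equation}

In Case I the second bound is trivial. For a unit vector $u$ and $x\in G_0$, \eqref{good} gives
\[
V(x)-V(x-\sqrt h\,u)\ge\sqrt h\,\partial_uV(x)-1 .
\]
The exponential of the left side has $\mu$-expectation one. So $\sqrt h\,\partial_uV(X_0)\le q+1$ off a negligible event. Apply this to $\pm u_i$ and to the signed coordinate vectors. Together with Brownian tail bounds, it shows that $X_s\in N(X_0)$ for all $s\le h$, off a negligible event. Then \eqref{good} gives the first bound.

In Case II, the path stays in $N(X_0)$ off a negligible event, because its drift is $O(R)$. Moreover $h|w-\nabla f(X_0)|^2\lesssim h^3R^2$. This gives the first bound. For the second, expand the square and use Gaussian tail bounds in $\xi$:
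\[
h\big||HX_h|^2-|HX_0|^2\big|\le2h^2|D(X_0)|+\Lambda^C\sqrt{h^3d},\qquad D(x)=\ip{H^2x}{\nabla V(x)}-\tr H^2 .
\]
For $\lambda=\pm d^{-1/2}$, a change of variables gives
\[
\E_\mu\Big[e^{V(x)-V(x-\lambda H^2x)}\Big]\det(I-\lambda H^2)=1 .
\]
For $x\in G_0$, the displacement $\lambda H^2x$ has length $O(\ell^{3/2})$. By \eqref{incr}, $\nabla V$ varies by at most $\Lambda^C(1+a\sqrt d)$ along it. Also $\log\det(I-\lambda H^2)\ge-\lambda\tr H^2-C$. Markov's inequality therefore gives $|D(X_0)|\le\Lambda^C(\sqrt d+da)$ off a negligible event. Since $h^2\sqrt d\le\sqrt{h^3d}$ and $h^2da\le h^{3/2}da$, this proves \eqref{two}.

\paragraph{Step 3: acceptance.}
Let $\mathsf P$ and $\overline{\mathsf P}$ be the laws of $(X_0,X_h)$ under \eqref{frozen} and \eqref{ref}. A superscript $T$ denotes the exchange of the two coordinates. Write $\mathsf P_1\prec\mathsf P_2$ if $\mathsf P_1(S)\le e^{0.01}\mathsf P_2(S)+\epsilon$ for all $S$, with $\epsilon$ negligible.

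Let $Z_s$ be the Girsanov density of \eqref{ref} with respect to \eqref{frozen}. Let $\tau$ be the first time at which the quadratic variation of $\log Z$ reaches $5q^{-2}$. By \eqref{two} and the exponential martingale inequality, the event $\{\tau>h,\ |\log Z_h|\le0.01\}$ has negligible complement under \eqref{frozen}. The same holds under \eqref{ref}, by Cauchy--Schwarz and $\E Z_{\tau\wedge h}^2\le2$. Hence $\mathsf P\prec\overline{\mathsf P}\prec\mathsf P$.

By reversibility,
\[
\frac{d\overline{\mathsf P}}{d\overline{\mathsf P}{}^T}(x,x')=\exp\big(h(|Hx'|^2-|Hx|^2)/4\big),
\]
so \eqref{two} gives $\overline{\mathsf P}\prec\overline{\mathsf P}{}^T$. Thus $\mathsf P\prec\overline{\mathsf P}\prec\overline{\mathsf P}{}^T\prec\mathsf P^T$.

The Metropolis ratio is $d\mathsf P^T/d\mathsf P$. Let $S$ be the set where it is below $e^{-0.1}$. Then $\mathsf P(S)\le e^{0.03-0.1}\mathsf P(S)+C\epsilon$, so $S$ is negligible. By Markov's inequality, there is a set $G\subset G_0$ with negligible complement on which a proposal is rejected with probability at most $0.11$.

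\paragraph{Step 4: conductance.}
Let $x,x'\in G$ with $|x-x'|\le\sqrt h/2$. By \eqref{good}, the two proposal laws are within $0.3$ in total variation. The lazy kernels $K(x,\cdot)$ and $K(x',\cdot)$ are then within $0.8$.

Given $S$ with $\mu(S)\le1/2$, define
\[
S_1=\{x\in S\cap G:K(x,S^c)<0.1\},\qquad S_2=\{x\in S^c\cap G:K(x,S)<0.1\},
\]
and let $S_3$ be the complement of $S_1\cup S_2$. The sets $S_1$ and $S_2$ are at distance at least $\sqrt h/2$. Theorem~\ref{t1} and Gaussian isoperimetry give $\mu(S_3)\ge c\sqrt h\min\{\mu(S_1),\mu(S_2)\}$. If this minimum is below $\mu(S)/2$, then $\mu(S_3)\ge\mu(S)/2$ directly. In either case $\mu(S_3)\ge c\sqrt h\,\mu(S)$. By reversibility,
\[
\int_SK(x,S^c)\,d\mu\ge0.05\big(\mu(S_3)-\mu(G^c)\big)\ge c\sqrt h\,(\mu(S)-s),\qquad s=\frac\varepsilon{16M}.
\]
So the $s$-conductance satisfies $\Phi_s\ge c\sqrt h$. For a lazy chain with an $M'$-warm start, the total variation error after $N$ steps is at most $M's+M'(1-\Phi_s^2/2)^N$ \cite[Corollary 1.6]{LS}. With $M'=4M$ and $N=\lceil C\Lambda/h\rceil$, the error is at most $\varepsilon/2$.

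\paragraph{Step 5: return to the posterior.}
Condition an $M$-warm start for $\pi_n$ on $B(0,R_0/2)$. This changes it by at most $Me^{-cn}$ and makes it $4M$-warm for $\mu$. The chains for $\mu$ and $\pi_n$ can be coupled to agree until a state or a proposal leaves $B(0,R_0)$.

On that ball $|\nabla V|\lesssim\sqrt n$. So a proposal from $B(0,R_0/2)$ leaves $B(0,R_0)$ with probability at most $e^{-cn}$. Every marginal of the $\mu$-chain is $4M$-warm, so the coupling fails with probability at most $CNMe^{-cn}$. Finally, $\mu$ and $\pi_n$ are within $2e^{-cn}$ in total variation. These errors sum to less than $\varepsilon/2$ when $\Lambda/n$ is at most a small constant. \qed

\paragraph{Proof of Corollary \ref{c1}.}
In the variable $x$, the initial law is uniform on a ball of radius $\sqrt d$, whose volume is at least one. By \eqref{growth} and the tail estimates following it, this law is $M$-warm with $\log M\lesssim n|\widetilde\theta-\theta^*|^2+d\ell^3$. For small $c_1$ and large $n/d$ we have $\Lambda\le cn$, and Theorem~\ref{t3} applies. \qed

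\section{Proof of Theorem \ref{t4} (MALA lower bound)}

We again work in the variable $x$, and now write $V$ for the posterior potential.

\paragraph{Step 1: residuals under the posterior.}
Let $\mathbf X$ be the design matrix. Draw $\theta$ from the posterior and put $z_i=Y_i-\ip{X_i}\theta$. Averaged over the data, $(\mathbf X,z)$ has the same law as $(\mathbf X,e)$. Indeed, $z$ and $e$ have the same projection onto the orthogonal complement of the range of $\mathbf X$. Given that projection and $\mathbf X$, both have density proportional to $\prod_if_e(z_i)$ on the same affine space.

Hence the vectors $W_i=\operatorname{sign}(z_i)X_i$ are independent $N(0,I)$, and the $|z_i|$ are standard exponentials, independent of each other and of the $W_i$. The gradient and the proposed increment are
\[
g=-n^{-1/2}\sum_iW_i\sim N(0,I),\qquad\delta=-hg+\sqrt{2h}\,\xi .
\]
Neither depends on the $|z_i|$. Let $\mathsf a$ be the acceptance probability, and define
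\[
\mathcal E=\E\big[\mathsf a\min(|\delta|^2/d,1)\big],
\]
where the expectation includes the data.

\paragraph{Step 2: reduction to a bound on $\mathcal E$.}
By exchangeability of the coordinates and concavity, $\E[\mathsf a\min(\delta_1^2,1)]\le\mathcal E$. Also $\E|g_1|\le1$. So with probability at least $0.9$ over the data, the conditional expectations of these two quantities are at most $20\mathcal E$ and $20$. The second bound implies that the posterior density $p$ of $x_1$ satisfies $\sup p\le\int|p'|\le20$.

Let $x_*$ be the median of $x_1$, and put $\phi(x)=\min\{1,200(x_1-x_*)_+\}$. Its posterior mean is at least $0.4$. For the stationary reversible chain $(x^{(k)})$, the spectral theorem gives
\[
\E\big(\phi(x^{(N)})-\phi(x^{(0)})\big)^2\le N\,\E\big(\phi(x^{(1)})-\phi(x^{(0)})\big)^2\le CN\mathcal E .
\]
Start from the posterior conditioned on $x_1\le x_*$. This start is $2$-warm and $\phi$ vanishes on it. After $N$ steps the mean of $\phi$ is at most $C\sqrt{N\mathcal E}$. Thus $\tau_{\rm mix}(1/4,2)\ge c/\mathcal E$.

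The law of accepted moves is symmetric under exchange of the two endpoints. So for any antisymmetric statistic $S$ of a move,
\begin{equation}\label{anti}
\mathcal E\le2\,\E\big[\min(|\delta|^2/d,1)\,\mathbf 1\{S\le0\}\big].
\end{equation}

\paragraph{Step 3: the bound $\mathcal E\lesssim n^{1/3}/d$.}
Put $t_i=\ip{W_i}\delta/\sqrt n$. The $i$th residual changes sign exactly when $|z_i|<t_i$. Writing $z_i'$ for the proposed residuals, take
\[
S=\sum_i(|z_i'|-|z_i|)\mathbf 1\{z_iz_i'<0\}=\sum_i(t_i-2|z_i|)\mathbf 1\{|z_i|<t_i\}.
\]
Given $(W,\xi)$, the terms are independent. A term with $t_i=t>0$ has mean $t-2+(t+2)e^{-t}\ge c\min(t^3,t)$ and variance at most $C\min(t^3,1)$.

By the VC inequality, with probability $1-e^{-cn}$ every unit vector $v$ has $\ip{W_i}v\ge1/2$ for at least $n/5$ indices. On that event Chebyshev's inequality gives
\begin{equation}\label{cheb}
\mathbb P(S\le0\mid W,\xi)\lesssim\sqrt n/|\delta|^3+1/n .
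\end{equation}
Since $|\delta|^2\min(1,\sqrt n/|\delta|^3)\le n^{1/3}$, inequality \eqref{anti} yields $\mathcal E\lesssim n^{1/3}/d$.

\paragraph{Step 4: the bound $\mathcal E\lesssim h_1:=d^{-1/3}\log n$.}
We may assume that $n\ge d^2$, since otherwise Step 3 suffices. We may also assume that $h_1$ is small, since $\mathcal E\le1$.

Put $\sigma^2=2h+h^2$, so that $\delta\sim N(0,\sigma^2I)$. If $h\le h_1$, then $\mathcal E\le\sigma^2\lesssim h_1$. If $h\ge c'/a$ for a fixed small $c'$, then $|\delta|\gtrsim\sqrt n$ with probability $1-e^{-cd}$, and \eqref{cheb} suffices. So assume $h_1<h<c'/a$.

Let $g'$ be the gradient at the proposal, and take $S=|g'|^2-|g|^2$. With probability $1-Ce^{-cd}$ we have $|g|,|\xi|\le2\sqrt d$ and $|\delta|\le2\sigma\sqrt d$. With the same probability, for all unit $u$ and $v$,
\[
\frac1n\sum_i|\ip{W_i}u|^3\le C,\qquad\Big|\frac2n\sum_i\ip{W_i}u_+\ip{W_i}v-\ip uv\Big|\le Ca\sqrt{\log n}.
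\]
The first bound follows from Chevet's inequality \cite{Ver} and Gaussian concentration, using $n\ge d^2$. The second follows from Bernstein's inequality on a $1/n$-net. We work on this event.

Given $(W,\xi)$, we have $g'-g=2n^{-1/2}\sum_iI_iW_i$, where the $I_i$ are independent Bernoulli variables with means $1-e^{-(t_i)_+}=(t_i)_++O(t_i^2)$. Therefore
\[
g'=g+\delta+w+w_1,\qquad|w|\lesssim a\sqrt d\,\big(\sigma\sqrt{\log n}+\sigma^2\big).
\]
Here $w$ is determined by $(W,\xi)$. The vector $w_1$ is conditionally centred, with covariance at most $Ca\sigma I$. Dropping two squares,
\[
S\ge\big(|g+\delta|^2-|g|^2\big)-2|g+\delta||w|+2\ip{g+\delta+w}{w_1}.
\]
We bound the three terms in turn.
\begin{itemize}
\item Unconditionally, the first has mean $h^2d$ and variance $O((h+h^4)d)$.
\item The second has size $O(da(1+h)(\sigma\sqrt{\log n}+\sigma^2))$. This is at most $h^2d/4$, because $a\le d^{-1/2}$ and $h_1<h<c'/a$.
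\item The third is conditionally centred, with variance $O((1+h)^2da\sigma)$.
\end{itemize}
Chebyshev's inequality gives $\mathbb P(S\le0)\lesssim1/(h^3d)+1/d$. By \eqref{anti},
\[
\mathcal E\lesssim\min(h,1)\Big(\frac1{h^3d}+\frac1d\Big)+e^{-cd}\lesssim h_1 .
\]
Steps 2--4 together prove the theorem. \qed

\end{document}
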